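\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ee}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}

\title{Exact formulas for nonmodular infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P55, 11P82}

\begin{document}

\begin{abstract}
We obtain convergent exact formulas, summed over all roots of unity, for the coefficients of nonmodular infinite products such as $1/(q^a;q^M)_\infty$ and $1/(q,-q^3;q^4)_\infty$. We first extend Rademacher's formula to products $\prod(1-q^m)^{-\delta(m)}$ whose periodic exponents satisfy $\delta(-m)=\overline{\delta(m)}$. The other products are reached by averaging over complex exponents against an explicit kernel. We also prove a converse theorem: an expansion of the classical Hardy--Ramanujan shape exists if and only if this symmetry holds. For real exponents, such an expansion therefore exists only in the modular case.
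\end{abstract}

\maketitle

\section{Introduction}

For $|q|<1$, write
$$(z;q)_\infty:=\prod_{j\ge0}(1-zq^j)\qquad\text{and}\qquad (z_1,z_2;q)_\infty:=(z_1;q)_\infty(z_2;q)_\infty.$$
Let $M$ be a positive integer and let $\delta:\Z\to\mathbb{C}$ have period $M$. We study the coefficients of
\begin{equation}
F_\delta(q):=\prod_{m\ge1}(1-q^m)^{-\delta(m)}=\sum_{n\ge0}a_\delta(n)q^n .
\end{equation}

When $\delta$ is real and even, $F_\delta$ is a product of powers of $(q^M;q^M)_\infty$ and of the factors $(q^a,q^{M-a};q^M)_\infty$. This is the \emph{modular} case, and the weight is $-\delta(0)/2$. For $\delta=1$, Hardy and Ramanujan \cite{HR} expanded $a_\delta(n)$ as a sum over roots of unity, and Rademacher \cite{R1,R2} turned their expansion into a convergent series. Rademacher and Zuckerman \cite{RZ,Zu} extended this to other forms of negative weight. Lehner \cite{Le}, Livingood \cite{Liv} and Hagis \cite{Ha} treated partitions into symmetric sets of residue classes, where the weight is zero.

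Much less is known when $\delta$ is not even. Grosswald \cite{Gr} gave asymptotic formulas for prime moduli. Chern \cite{Ch} corrected this analysis and approximated $1/(q^a;q^M)_\infty$ near every root of unity for all $M$. His aim was the conjecture of Seo and Yee \cite{SY} that
\begin{equation}\label{eq:G}
G(q):=\frac{1}{(q,-q^3;q^4)_\infty}=\frac{(q^3;q^4)_\infty}{(q;q^4)_\infty(q^6;q^8)_\infty}
\end{equation}
has nonnegative coefficients. He found the contributions of $q=\pm1$ and proved the conjecture for large $n$, and Craig \cite{Cr} proved it for all $n$. Because $G$ is not modular, an exact formula is regarded in \cite{Ch} as unattainable. The purpose of this paper is to prove such a formula, and to decide when it can have the classical shape.

We need some notation. Put $\ee(x):=e^{2\pi ix}$. Fractions $h/k$ are reduced with $k\ge1$, and $\sum_h$ runs over $0\le h<k$ with $\gcd(h,k)=1$. Logarithms and powers are principal, $\Li$ is the dilogarithm, and $I_s$ is the modified Bessel function. To $h/k$ we attach the numbers
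\begin{align}
A_{h,k}&:=\frac{k}{2\pi M}\sum_{r=1}^{kM}\delta(r)\Li\big(\ee(\tfrac{rh}{k})\big),\qquad
\kappa_k:=\sum_{j=1}^M\delta(jk)\Big(\frac jM-\frac12\Big),\label{eq:A}\\
\sigma_{h,k}&:=\kappa_k\log\frac{2\pi M}{k}+\sum_{j=1}^M\delta(jk)\log\frac{\Gamma(j/M)}{\sqrt{2\pi}}\notag\\
&\qquad+\sum_{\substack{1\le r\le kM\\ k\nmid r}}\delta(r)\Big(\frac r{kM}-\frac12\Big)\log\big(1-\ee(\tfrac{rh}{k})\big).\label{eq:sigma}
\end{align}
The last sum takes the place of a Dedekind sum. For integers $c,d,p$, let
$$f(c,d):=\begin{cases}M\sum_{m=1}^M\delta(m)\,\ee(-dm/M)&\text{if }M\mid c,\\ 0&\text{otherwise},\end{cases}$$
and
$$\Sigma_p(z):=\sum_{\substack{0<c\le kM,\ d\in\Z\\ ch+dk=p}}f(c,d)e^{-cz/k},\qquad b_p(z):=\frac{\Sigma_p(z)}{1-e^{-Mz}}-\frac{\Sigma_p(0)}{Mz}.$$
The sum $\Sigma_p$ has $M$ terms, and $b_p$ is regular at $0$. Let $\nu_{h,k}$ be the distribution
\begin{equation}\label{eq:nu}
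\nu_{h,k}(u):=\frac{\mathbf 1_{u>0}}{2\pi}\sum_{p\ne0}\frac1{p^2}\lim_{\varepsilon\to0^+}b_p\Big(\varepsilon+\frac{iu}p\Big).
\end{equation}
On $u>0$ it is an analytic function, except at the multiples of $2\pi/M$, where the limit may produce principal values and point masses. All of $A_{h,k}$, $\kappa_k$, $\sigma_{h,k}$ and $\nu_{h,k}$ depend linearly on $\delta$.

We call $\delta$ \emph{Hermitian} if $\delta(-m)=\overline{\delta(m)}$ for all $m$. In that case $\delta(0)$ and all $A_{h,k}$ are real. For Hermitian $\delta$ with $\delta(0)\ge0$ and for $n\ge1$, put $X:=2\pi n/k^2$ and
$$\cI(u):=\mathbf 1_{u>0}\Big(\frac uX\Big)^{\frac{\kappa_k+1}2}I_{\kappa_k+1}\big(2\sqrt{uX}\big),$$
and define
\begin{equation}\label{eq:T}
T_{h,k}(n;\delta):=\frac{2\pi e^{\sigma_{h,k}}}{k^2}\sum_{r\ge0}\frac1{r!}\big(\nu_{h,k}^{*r}*\cI\big)(A_{h,k}).
\end{equation}
Here $*$ is convolution, and the term $r=0$ is $\cI(A_{h,k})$. We shall see that the convolutions are continuous functions and that the series converges. Thus $T_{h,k}$ is an integral of a Bessel function over $[0,A_{h,k}]$, and it vanishes if $A_{h,k}\le0$.

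\begin{theorem}\label{th:herm}
Let $\delta$ be Hermitian. Suppose either that $\delta(0)>0$, or that $\delta(0)=0$ and $MA_{h,k}\notin2\pi\Z$ for at least one fraction $h/k$. Then, for every $n\ge1$,
\begin{equation}\label{eq:herm}
a_\delta(n)=\sum_{k=1}^\infty\sum_h\ee\Big({-\frac{nh}k}\Big)T_{h,k}(n;\delta).
\end{equation}
If $\delta(0)>0$, the convergence is absolute, and for $N\ge\sqrt n$ the terms with $k>N$ contribute $O_\delta(N^{-\delta(0)/2})$.
\end{theorem}

\begin{remark}
For $\delta=1$ and $M=1$, we have $A_{h,k}=\pi/12$, $\kappa_k=1/2$ and $\nu_{h,k}=-\pi/(12k^2)$ on $(0,2\pi)$. The convolutions then replace $n$ by $n-\frac1{24}$, and \eqref{eq:herm} is Rademacher's formula for the partition function.
\end{remark}

A real $\delta$ is Hermitian only in the modular case. However, every $\delta$ can be written as $\delta=\delta^++i\delta^-$ with the Hermitian functions
$$\delta^+(m):=\frac{\delta(m)+\overline{\delta(-m)}}2,\qquad \delta^-(m):=\frac{\delta(m)-\overline{\delta(-m)}}{2i}.$$
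Suppose that $\delta(0)$ is real and nonnegative, so that $\delta^-(0)=0$. With $\lambda:=n^{1/3}$ and the Laguerre polynomial $L_n^{(1/2)}$, put
$$W_n(s):=\frac{e^{-s^2/(4\lambda)}}{\sqrt{4\pi\lambda}}\,L_n^{(1/2)}\Big(\frac{s^2}{4\lambda}\Big)$$
and
\begin{equation}\label{eq:Tstar}
T^*_{h,k}(n):=\int_{-\infty}^\infty W_n(s-i)\,T_{h,k}(n;\delta^++s\delta^-)\,ds .
\end{equation}
Our main result is that these terms add up to $a_\delta(n)$ and also describe its asymptotic behavior.

\begin{theorem}\label{th:main}
Suppose that $\delta$ is not Hermitian and that $\delta(0)\ge0$. Then, for every $n\ge1$,
\begin{equation}\label{eq:main}
a_\delta(n)=\sum_{k=1}^\infty\sum_h\ee\Big({-\frac{nh}k}\Big)T^*_{h,k}(n),
\end{equation}
with absolute convergence if $\delta(0)>0$. There is a constant $C=C(\delta)$ such that, for all positive integers $n$ and $K$,
\begin{equation}\label{eq:tail}
\Big|a_\delta(n)-\sum_{k\le K}\sum_h\ee\Big({-\frac{nh}k}\Big)T^*_{h,k}(n)\Big|\le\exp\Big(\frac{C\sqrt n}K+Cn^{1/3}\Big).
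\end{equation}
Further, for every fixed $h/k$ with $A_{h,k}\notin(-\infty,0]$, we have, as $n\to\infty$,
\begin{equation}\label{eq:asym}
T^*_{h,k}(n)\sim\frac{2\pi e^{\sigma_{h,k}}}{k^2}\Big(\frac{k^2A_{h,k}}{2\pi n}\Big)^{\frac{\kappa_k+1}2}I_{\kappa_k+1}\Big(\frac2k\sqrt{2\pi A_{h,k}\,n}\Big),
\end{equation}
where $A_{h,k}$, $\kappa_k$ and $\sigma_{h,k}$ are those of $\delta$ itself.
\end{theorem}

\begin{remark}
For $G(q)$, the terms $k=1,2$ give the two main terms of \cite[Theorem 1.2]{Ch}. At $q=i$ we have the nonreal value $A_{1,4}=\frac4\pi\Li(i)$, and the corresponding term oscillates. We give no rate of convergence when $\delta(0)=0$, and we do not propose \eqref{eq:main} as a fast algorithm.
\end{remark}

The kernel in \eqref{eq:Tstar} varies with $n$, and one may ask whether terms of the classical kind would suffice. We make this question precise in a generous way. Call a function $P$ \emph{admissible} if it is holomorphic and $O(e^{C\sqrt{|x|}})$ in a sector $|\arg(x-x_0)|\le\eta$, for some positive $C$, $x_0$ and $\eta$. Examples are $x^\alpha e^{\beta\sqrt x}$ and $x^\alpha I_s(\beta\sqrt x)$ with complex parameters, and finite sums of these. We say that a sequence $a(n)$ has a \emph{Hardy--Ramanujan expansion} if there are admissible functions $P_{h,k}$ such that, for every $\varepsilon>0$ and every sufficiently large $K$,
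\begin{equation}\label{eq:HR}
a(n)=\sum_{k\le K}\sum_h\ee\Big({-\frac{nh}k}\Big)P_{h,k}(n)+O_{\varepsilon,K}\big(e^{\varepsilon\sqrt n}\big)\qquad(n\to\infty).
\end{equation}
Neither convergence nor any uniformity in $h/k$ is required.

\begin{theorem}\label{th:conv}
Let $\delta$ be any periodic function. Then $a_\delta(n)$ has a Hardy--Ramanujan expansion if and only if $\delta$ is Hermitian. In particular, for real $\delta$ such an expansion exists if and only if $F_\delta$ is modular.
\end{theorem}

For the products in the next statement, $\delta$ is real, $\delta(0)=0$, and $\delta$ is not even.

\begin{corollary}
The coefficients of $1/(q^a;q^M)_\infty$ with $1\le a\le M$ and $M\nmid2a$, and those of the Seo--Yee products $1/(q,-q^{m-1};q^m)_\infty$ with $m\ge4$, are given by the convergent series \eqref{eq:main}. None of these sequences has a Hardy--Ramanujan expansion.
\end{corollary}

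\begin{remark}
Transformation laws for $(z;q)_\infty$ are known in several forms; see Shintani \cite{Sh}, Zhang \cite{Zh}, Kopp \cite{Ko}, and Aljanabi and Mondal \cite{AM}. In particular, the continuation in Lemma \ref{le:shift} is a known feature of the Shintani--Faddeev cocycle. We prove the versions that we need. Integrals of Bessel functions as in \eqref{eq:T} occur in the exact formula of Bringmann and Nazaroglu \cite{BN} for unimodal sequences; see \cite{BCN,BNI} for related work on false-indefinite theta functions. Real powers of a modular product were treated by Schlosser and Zhou \cite{SZ}. The function $W_n$ is Strutinsky's smoothing kernel \cite{St}.
\end{remark}

Section \ref{sec:prep} contains a transformation formula that is uniform in $h/k$, and Section \ref{sec:int} evaluates integrals over Ford circles. Theorems \ref{th:herm}, \ref{th:main} and \ref{th:conv} are then proved in Sections \ref{sec:herm}, \ref{sec:main} and \ref{sec:conv}, respectively.

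\section{Preparations}\label{sec:prep}

Put $\|\delta\|:=\max_m|\delta(m)|$ and
$$\Phi_\delta(q):=\log F_\delta(q)=\sum_{\ell,m\ge1}\frac{\delta(m)}{\ell}q^{\ell m}.$$
Near $h/k$ we use the coordinate $w$ given by
\begin{equation}\label{eq:w}
q=\ee(\tau),\qquad \tau=\frac hk+\frac{i}{k^2w},\qquad \Re w>0.
\end{equation}
A function $H(q)$, viewed as a function of $w$, is written $H[w]$. In this section, implied constants depend only on $M$ unless stated otherwise.

\subsection{A transformation formula}

Let $\beta_p:=\Sigma_p(0)/M$ and, for $x\ge0$,
$$B_p(x):=\sum_{\substack{0<c\le kx,\ d\in\Z\\ ch+dk=p}}f(c,d)-\beta_px .$$
If $c_0h+d_0k=1$, the solutions of $ch+dk=p$ are $(pc_0+tk,\,pd_0-th)$ with $t\in\Z$. Since $f$ has period $M$ in both variables, $\beta_p$ has period $M$ in $p$, and $B_p(x)$ has period $M$ in $x$. Also $B_p(0)=0$ and $B_p(x)\ll\|\delta\|$. We extend $B_p$ periodically to $\mathbb R$ and set
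\begin{equation}\label{eq:Theta}
\Theta_{h,k}(w):=\frac1{2\pi i}\sum_{p\ne0}\frac1p\int_0^\infty\frac{B_p(x)}{(x-ipw)^2}\,dx .
\end{equation}
As $\int_{\mathbb R}|x-ipw|^{-2}dx=\pi/(|p|\Re w)$, this function is holomorphic for $\Re w>0$, and
\begin{equation}\label{eq:Theta-bd}
\Theta_{h,k}(w)\ll\frac{\|\delta\|}{\Re w}.
\end{equation}

\begin{theorem}\label{th:trans}
For $\Re w>0$,
\begin{equation}\label{eq:trans}
\Phi_\delta[w]=A_{h,k}w-\kappa_k\log w+\sigma_{h,k}+\Theta_{h,k}(w).
\end{equation}
Moreover,
\begin{equation}\label{eq:A2}
A_{h,k}=\frac1{2\pi}\sum_{t\ge1}\frac{f(tk,-th)}{t^2}.
\end{equation}
In particular, $A_{h,k}\ll\|\delta\|$, and $A_{h,k}$ depends only on $h$ and $k$ modulo $M$.
\end{theorem}

\begin{proof}
We have $\delta(m)=M^{-2}\sum_{d=1}^Mf(0,d)\ee(dm/M)$. Together with the identity $\sum_{j\in\Z}(z+j)^{-2}=(2\pi i)^2\sum_{m\ge1}m\,\ee(mz)$, this gives
$$\frac{d\Phi_\delta}{d\tau}=\frac1{2\pi i}\sum_{c\ge1}\sum_{d\in\Z}\frac{f(c,d)}{(c\tau+d)^2}.$$
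With $p=ch+dk$, we have $c\tau+d=i(c/k-ipw)/(kw)$. Hence
$$\frac{d\Phi_\delta}{dw}=\frac1{2\pi}\lim_{U\to\infty}\sum_{0<c\le kU}\sum_{d\in\Z}\frac{f(c,d)}{(c/k-ipw)^2},$$
where we let $U$ run through multiples of $M$. For fixed $U$ the double sum converges absolutely, and we group its terms according to $p$.

The terms with $p=0$ contribute the right side of \eqref{eq:A2}, which we call $A'$. For $p\ne0$, partial summation gives
$$\int_{(0,U]}\frac{dB_p(x)+\beta_p\,dx}{(x-ipw)^2}=2\int_0^U\frac{B_p(x)\,dx}{(x-ipw)^3}+\frac{i\beta_p}{pw}-\frac{\beta_p}{U-ipw}.$$
We sum the three terms on the right symmetrically over $p\neq0$. The first is $O(\|\delta\|(p\Re w)^{-2})$, so its sum tends to $2\pi\Theta_{h,k}'(w)$. The second sums to a constant multiple of $1/w$, because $\beta_p-\beta_{-p}$ is periodic with mean zero. For the third, $\Im(iU/w)\to+\infty$, and so
$$\sum_{p\ne0}\frac{\beta_p}{U-ipw}=\frac{i\pi}{Mw}\sum_{j=1}^M\beta_j\cot\frac{\pi(j+iU/w)}M-\frac{\beta_0}U\longrightarrow\frac{\pi}{Mw}\sum_{j=1}^M\beta_j .$$
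Therefore $\Phi_\delta[w]=A'w-\kappa'\log w+\sigma'+\Theta_{h,k}(w)$ for some constants $\kappa'$ and $\sigma'$.

To identify the constants, let $w\to+\infty$ and put $z=2\pi M/(kw)$. Then
$$\Phi_\delta[w]=-\sum_{r=1}^{kM}\delta(r)\sum_{j\ge0}\log\Big(1-\ee(\tfrac{rh}k)\,e^{-(j+\frac r{kM})z}\Big).$$
For $0<\alpha\le1$ and $|\xi|=1$, we have, as $z\to0^+$,
$$-\sum_{j\ge0}\log(1-\xi e^{-(j+\alpha)z})=\frac{\Li(\xi)}z+o(1)+\begin{cases}(\alpha-\frac12)\log(1-\xi)&\text{if }\xi\ne1,\\ (\alpha-\frac12)\log z+\log\frac{\Gamma(\alpha)}{\sqrt{2\pi}}&\text{if }\xi=1.\end{cases}$$
The first case is the Euler--Maclaurin formula. The second comes from the residues of $\Gamma(s)\zeta(s+1)\zeta(s,\alpha)z^{-s}$ at $s=1$ and $s=0$. Since $\Theta_{h,k}(w)\to0$, comparison yields $A'=A_{h,k}$, $\kappa'=\kappa_k$ and $\sigma'=\sigma_{h,k}$.
\end{proof}

\subsection{Uniform bounds}

\begin{lemma}\label{le:bounds}
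For $\Re w\ge1$,
\begin{equation}\label{eq:crude}
\Phi_\delta[w]\ll\|\delta\|\,(k+|w|).
\end{equation}
If $\delta$ is Hermitian, then for $\Re w\ge1$,
\begin{equation}\label{eq:sharp}
\Re\,\Phi_\delta[w]=A_{h,k}\Re w-\frac{\delta(0)}2\log(k|w|)+O(\|\delta\|).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_{0<j<k}|\log(1-\ee(j/k))|\ll k$, we have $\sigma_{h,k}\ll\|\delta\|k$. Thus \eqref{eq:crude} follows from \eqref{eq:Theta-bd} and \eqref{eq:trans}.

Let $\delta$ be Hermitian. Pairing $j$ with $M-j$ in \eqref{eq:A} shows that $\Re\kappa_k=\delta(0)/2$. Pairing $r$ with $kM-r$ shows that the last sum in \eqref{eq:sigma} is purely imaginary. Hence $\Re\sigma_{h,k}=-\frac12\delta(0)\log k+O(\|\delta\|)$. As $A_{h,k}$ is real, \eqref{eq:sharp} follows.
\end{proof}

\subsection{A difference equation}

A matrix in $\mathrm{SL}_2(\Z)$ with bottom row $(k,-h)$ sends $\tau$ to $h'/k+iw$ for some integer $h'$. Therefore $w\mapsto w+iM$ acts on $\tau$ as an element $\gamma_{h,k}$ of $\mathrm{SL}_2(\Z)$. By \eqref{eq:w},
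\begin{equation}\label{eq:gamma}
\gamma_{h,k}'(\tau)=\Big(1+\frac{iM}w\Big)^{-2},\qquad \gamma_{h,k}(\tau)-\tau=\frac{M}{k^2w(w+iM)}.
\end{equation}

\begin{lemma}\label{le:shift}
The quotient $J_{h,k}(w):=F_\delta[w+iM]/F_\delta[w]$ extends holomorphically to $|w|>M$. For $|w|\ge2M$, we have, uniformly in $h/k$,
$$J_{h,k}(w)=e^{iMA_{h,k}}\big(1+O_{M,\delta}(|w|^{-1})\big).$$
\end{lemma}

\begin{proof}
Replace $w$ by $w+iM$ in \eqref{eq:Theta}. By the periodicity of $B_p$, this only changes the lower limit of integration from $0$ to $pM$. Substituting $x=ps$ in the difference and using \eqref{eq:trans}, we obtain
$$J_{h,k}(w)=e^{iMA_{h,k}}\Big(1+\frac{iM}w\Big)^{-\kappa_k}\exp\Bigg({-\frac1{2\pi i}}\int_0^M\sum_{p\ne0}\frac{B_p(ps)}{p^2}\,\frac{ds}{(s-iw)^2}\Bigg).$$
Both assertions can be read off from this formula.
\end{proof}

\subsection{Two arithmetic lemmas}

\begin{lemma}\label{le:nonreal}
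If $\delta$ is not Hermitian, then $\Im A_{h,k}(\delta)=A_{h,k}(\delta^-)\ne0$ for some $h/k$.
\end{lemma}

\begin{proof}
The equality holds by linearity. It remains to show that a periodic function vanishes if all its numbers $A_{h,k}$ vanish. Taking $h/k=-d/M$ in \eqref{eq:A2} gives $\sum_{\ell\ge1}f(0,\ell d)\ell^{-2}=0$ for all $d\in\Z$. By M\"obius inversion,
$$f(0,d)=\sum_{j\ge1}\frac{\mu(j)}{j^2}\sum_{\ell\ge1}\frac{f(0,\ell jd)}{\ell^2}=0.$$
So all finite Fourier coefficients of the function are zero.
\end{proof}

We call $h/k$ and $h_0/k_0$ \emph{equivalent} if $h\equiv h_0$ and $k\equiv k_0\pmod M$.

\begin{lemma}\label{le:approx}
For every irrational $x$ and every $h_0/k_0$, there are fractions $h/k$ equivalent to $h_0/k_0$, with $k$ arbitrarily large, such that $|x-h/k|\ll k^{-2}$.
\end{lemma}

\begin{proof}
Let $h_1/k_1$ and $h_2/k_2$ be consecutive convergents of $x$. The vectors $(h_1,k_1)$ and $(h_2,k_2)$ form a basis of $\Z^2$, in which $(h_0,k_0)$ has coprime coordinates. Every coprime pair is congruent modulo $M$ to a coprime pair $(s,t)$ of positive integers. There are only finitely many classes, so we may take $s,t\ll1$. Then $(h,k):=s(h_1,k_1)+t(h_2,k_2)$ satisfies $k_2\le k\ll k_2$ and $|kx-h|\le(s+t)/k_2\ll1/k$.
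\end{proof}

\section{Integrals over Ford circles}\label{sec:int}

\subsection{Rademacher's path}

We recall some facts from \cite{R2}; see also \cite[Chapter 5]{Ap}. The Ford circle $\cC_{h,k}$ is the image of the line $\Re w=1$, oriented by increasing $\Im w$. It has length $\pi/k^2$, and on it
\begin{equation}\label{eq:y}
\Im\tau=(k|w|)^{-2}.
\end{equation}

Let $\cF_N$ be the set of closed intervals into which the Farey fractions of order $N$ divide $[0,1]$. If $\fa=[h/k,h'/k']\in\cF_N$, then $k,k'\le N<k+k'$ and $|\fa|=1/(kk')\le1/N$. The Ford circles at the two ends touch at a point of the semicircle with diameter $\fa$. In the coordinate of $h/k$, this point is $w=1+ik'/k$.

Let $\cP_\fa$ be the path from $h/k$ to $h'/k'$ formed by the arcs of the two circles below the semicircle. Its first arc has length $k^{-2}\int_{k'/k}^\infty(1+v^2)^{-1}dv\le|\fa|$, and the same bound holds for the second. Hence
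\begin{equation}\label{eq:path}
\operatorname{length}(\cP_\fa)\le2|\fa|,\qquad \Im\tau\le\frac1{k^2+k'^2}\le\frac2{N^2}\quad\text{on }\cP_\fa .
\end{equation}
The remaining arcs of the Ford circles of order $N$, taken modulo $1$, make up Rademacher's path. On them $\Im\tau\ge1/(2N^2)$.

Let $H(q)$ be holomorphic in the unit disc, with $H(\ee(\tau))$ bounded on each Ford circle. Applying Cauchy's formula on Rademacher's path and completing each arc to a circle, we get
\begin{equation}\label{eq:ford}
[q^n]H=\sum_{k\le N}\sum_h\int_{\cC_{h,k}}H(\ee(\tau))\,\ee(-n\tau)\,d\tau+R_N(H),
\end{equation}
where
$$R_N(H):=\sum_{\fa\in\cF_N}\int_{\cP_\fa}H(\ee(\tau))\,\ee(-n\tau)\,d\tau .$$
By \eqref{eq:path},
\begin{equation}\label{eq:RN}
|R_N(H)|\le2e^{4\pi n/N^2}\max_{\fa\in\cF_N}\sup_{\tau\in\cP_\fa}|H(\ee(\tau))| .
\end{equation}
Finally, with $X=2\pi n/k^2$ and with $(1)$ denoting the line from $1-i\infty$ to $1+i\infty$,
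\begin{equation}\label{eq:line}
\int_{\cC_{h,k}}H(\ee(\tau))\,\ee(-n\tau)\,d\tau=\frac{\ee(-nh/k)}{ik^2}\int_{(1)}H[w]\,e^{X/w}\frac{dw}{w^2}.
\end{equation}

\subsection{Evaluation of the integrals}

\begin{lemma}\label{le:T}
Let $\delta$ be Hermitian with $\delta(0)\ge0$. Then \eqref{eq:T} is well defined, and
$$T_{h,k}(n;\delta)=\frac1{ik^2}\int_{(1)}F_\delta[w]\,e^{X/w}\frac{dw}{w^2}.$$
\end{lemma}

\begin{proof}
For $\Re z>0$, we have $b_p(z)=\int_{(0,\infty)}e^{-zx}dB_p(x)$. Thus, for $\varepsilon>0$,
\begin{align*}
\int_0^\infty e^{-uw}b_p\Big(\varepsilon+\frac{iu}p\Big)du&=\int_{(0,\infty)}\frac{e^{-\varepsilon x}\,dB_p(x)}{w+ix/p}\\
&=\int_0^\infty B_p(x)e^{-\varepsilon x}\Big(\frac{\varepsilon}{w+ix/p}-\frac{ip}{(x-ipw)^2}\Big)dx .
\end{align*}
On $\Re w=1$, this is bounded uniformly in $p$ and $\varepsilon$. As $\varepsilon\to0$, it tends to $-ip\int_0^\infty B_p(x)(x-ipw)^{-2}dx$. Consequently, after multiplication by $e^{-u}$, the limits and the sum in \eqref{eq:nu} converge as tempered distributions, and the Laplace transform of $\nu_{h,k}$ is $\Theta_{h,k}$.

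The Laplace transform of $\cI$ is $w^{-\kappa_k-2}e^{X/w}$, and $\Re\kappa_k\ge0$. By \eqref{eq:Theta-bd}, the transform of $\nu_{h,k}^{*r}*\cI$ is therefore integrable on $\Re w=1$. So this convolution is the continuous function
$$u\longmapsto\frac1{2\pi i}\int_{(1)}\Theta_{h,k}(w)^r\,w^{-\kappa_k-2}e^{uw+X/w}\,dw .$$
Put $u=A_{h,k}$, divide by $r!$, and sum over $r$ by dominated convergence. The lemma now follows from \eqref{eq:trans}.
\end{proof}

\section{The circle method for Hermitian products}\label{sec:herm}

We prove Theorem \ref{th:herm}. By \eqref{eq:sharp} and \eqref{eq:y}, on every Ford circle
\begin{equation}\label{eq:onford}
|F_\delta(\ee(\tau))|\le e^{O_M(\|\delta\|)}(\Im\tau)^{\delta(0)/4}.
\end{equation}
In view of \eqref{eq:ford}, \eqref{eq:line} and Lemma \ref{le:T}, formula \eqref{eq:herm} is equivalent to $R_N(F_\delta)\to0$.

\subsection{Case 1: $\delta(0)>0$}

By \eqref{eq:path}, \eqref{eq:RN} and \eqref{eq:onford}, we have $R_N(F_\delta)\ll_\delta N^{-\delta(0)/2}$ for $N\ge\sqrt n$. Also,
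\begin{equation}\label{eq:Tbd}
|T_{h,k}(n;\delta)|\le\pi e^{2\pi n+O_M(\|\delta\|)}k^{-2-\delta(0)/2},
\end{equation}
which gives absolute convergence.

\subsection{Case 2: $\delta(0)=0$}

Now \eqref{eq:RN} shows only that $R_N(F_\delta)$ is bounded. In the modular case one would appeal to bounds for Kloosterman sums. Instead, we construct an approximate permutation of $\cF_N$ that multiplies each summand of $R_N(F_\delta)$ by nearly the same number $\theta\ne1$.

Fix $h_0/k_0$ with $\theta:=e^{iMA_{h_0,k_0}}\ne1$, and call a fraction \emph{good} if it is equivalent to $h_0/k_0$. In this subsection, implied constants may depend on $M$, $\delta$ and $n$. Put
$$S(\fa):=\int_{\cP_\fa}F_\delta(\ee(\tau))\,\ee(-n\tau)\,d\tau,$$
so that $S(\fa)\ll|\fa|$. Let $V\ge6M$, $\eta:=M/V$ and $\varepsilon:=\eta\log(1/\eta)$.

\smallskip
\emph{Step 1: a covering.} For good $h/k$, let
$$U_{h/k}:=\Big[\frac hk,\ \frac hk+\frac1{Vk^2}\Big].$$
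For any $k_1$, consider the set of real numbers that lie in no $U_{h/k}$ with $k\ge k_1$. By Lemma \ref{le:approx}, no irrational number is a density point of this set, so it has measure zero. (This argument goes back to Cassels \cite{Ca}.) The intervals $U_{h/k}$ thus form a Vitali cover of almost all of $(0,1)$. We fix finitely many of them that are disjoint, lie in $[0,1]$, and have total length at least $1-\eta$.

\smallskip
\emph{Step 2: a map of Farey intervals.} Let $\cG$ be the set of $\fa\in\cF_N$ that lie in one of the chosen intervals and whose endpoints have denominators at most $N/(1+\eta)$. An interval of $\cF_N$ is determined by its ordered pair of denominators. For $N\ge1/\eta$, the intervals violating the second condition therefore have total length at most
$$2\sum_{\frac N{1+\eta}<k\le N}\frac1k\sum_{N-k<k'\le N}\frac1{k'}\le\frac4N\sum_{0\le j<\eta N}\Big(1+\log\frac N{j+1}\Big)\ll\varepsilon .$$
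Those violating the first condition have total length at most $2\eta$ once $N$ is large in terms of the chosen intervals. For such $N$, the set $\cG$ has total length $1-O(\varepsilon)$.

For $\fa\in\cG$ with $\fa\subset U_{h/k}$, put $\fa^*:=\gamma_{h,k}(\fa)$. The interval $U_{h/k}$ corresponds to $w=iv$ with $V\le v\le\infty$, so $\gamma_{h,k}$ maps it into itself. On it, \eqref{eq:gamma} gives $(1+\eta)^{-2}\le\gamma_{h,k}'\le1$.

An element $\gamma\in\mathrm{SL}_2(\Z)$ multiplies the denominator of a rational number $x$ by $|\gamma'(x)|^{-1/2}$. Hence the endpoints of $\fa^*$ are Farey neighbors whose denominators are at most $N$ and have sum greater than $N$. That is, $\fa^*\in\cF_N$. The map $\fa\mapsto\fa^*$ is injective because the chosen intervals are disjoint. As $|\fa^*|\ge(1+\eta)^{-2}|\fa|$, its image also has total length $1-O(\varepsilon)$.

\smallskip
\emph{Step 3: comparison.} Let $\fa\in\cG$ with $\fa\subset U_{h/k}$. Since $\mathrm{SL}_2(\Z)$ preserves Ford circles and geodesics, $\cP_{\fa^*}=\gamma_{h,k}(\cP_\fa)$. The path $\cP_\fa$ lies in the half-disc with diameter $U_{h/k}$, where $|w|\ge V$. Moreover, $e^{iMA_{h,k}}=\theta$ because $h/k$ is good. A change of variables, together with \eqref{eq:gamma} and Lemma \ref{le:shift}, gives
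$$S(\fa^*)=\theta S(\fa)+O(\eta|\fa|).$$
It follows that, for all large $N$,
$$R_N(F_\delta)=\sum_{\fa\in\cG}S(\fa^*)+O(\varepsilon)=\theta\sum_{\fa\in\cG}S(\fa)+O(\varepsilon)=\theta R_N(F_\delta)+O(\varepsilon).$$
Thus $\limsup_N|R_N(F_\delta)|\ll\varepsilon/|1-\theta|$. Letting $V\to\infty$ completes the proof of Theorem \ref{th:herm}.

\section{The circle method for general products}\label{sec:main}

We prove Theorem \ref{th:main}. From now on, constants may depend on $M$ and $\delta$. Put $\delta_s:=\delta^++s\delta^-$.

\subsection{A cutoff function}

Recall that $\lambda=n^{1/3}$, and define the entire function
\begin{equation}\label{eq:phi}
\phi(z):=e^{-\lambda z^2}\sum_{j=0}^n\frac{(\lambda z^2)^j}{j!}=1-\frac1{n!}\int_0^{\lambda z^2}t^ne^{-t}dt .
\end{equation}
For fixed $\lambda$, it is the coefficient of $x^n$ in $(1-x)^{-1}e^{-\lambda(1-x)z^2}$. The Fourier transform of a Gaussian and the generating function
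$$\sum_{j\ge0}L_j^{(1/2)}(\xi)x^j=(1-x)^{-3/2}e^{-\xi x/(1-x)}$$
show that $\phi(z)=\int_{\mathbb R}W_n(s)e^{-isz}ds$. Shifting the line of integration gives
$$\int_{-\infty}^\infty W_n(s-i)e^{-isz}\,ds=e^z\phi(z)\qquad(z\in\mathbb C).$$

Put $\Lambda:=i\Phi_{\delta^-}$. Then $F_{\delta_s}=F_{\delta^+}e^{-is\Lambda}$ and $F_\delta=F_{\delta^+}e^{\Lambda}$, so
\begin{equation}\label{eq:H}
H(q):=\int_{-\infty}^\infty W_n(s-i)F_{\delta_s}(q)\,ds=F_\delta(q)\,\phi(\Lambda(q)).
\end{equation}
Since $\Lambda(0)=0$ and $\phi(z)=1+O(z^{2n+2})$, we have
\begin{equation}\label{eq:same}
[q^n]H=a_\delta(n).
\end{equation}

\subsection{Proof of the exact formula}

For real $s$, the function $\delta_s$ is Hermitian and $\delta_s(0)=\delta(0)\ge0$. By \eqref{eq:onford}, we have $|F_{\delta_s}|\le e^{O(1+|s|)}$ on all Ford circles, while $W_n(s-i)$ has Gaussian decay. We may therefore integrate \eqref{eq:ford} for $F_{\delta_s}$ against $W_n(s-i)$. By Lemma \ref{le:T} and \eqref{eq:same}, this gives
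\begin{equation}\label{eq:Tstar-int}
T^*_{h,k}(n)=\frac1{ik^2}\int_{(1)}H[w]\,e^{X/w}\frac{dw}{w^2}
\end{equation}
and
\begin{equation}\label{eq:rem}
a_\delta(n)-\sum_{k\le N}\sum_h\ee\Big({-\frac{nh}k}\Big)T^*_{h,k}(n)=R_N(H)=\int_{-\infty}^\infty W_n(s-i)R_N(F_{\delta_s})\,ds .
\end{equation}

By Lemma \ref{le:nonreal}, some $A_{h,k}(\delta_s)$ is a nonconstant affine function of $s$. So $\delta_s$ satisfies the hypothesis of Theorem \ref{th:herm} for all $s$ outside a countable set, and $R_N(F_{\delta_s})\to0$ for these $s$. By \eqref{eq:RN} and dominated convergence, $R_N(H)\to0$. This proves \eqref{eq:main}. When $\delta(0)>0$, absolute convergence follows from \eqref{eq:Tbd}.

\subsection{Bounding the terms}

\begin{lemma}\label{le:cut}
On every Ford circle, $|H|\le e^{O(n^{1/3})}$. There is also a constant $0<c\le1$ such that, with $Y:=cn^{1/3}$, we have $|\phi(\Lambda)-1|\le e^{-8n}$ at all points of $\cC_{h,k}$ where $k|w|\le Y$.
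\end{lemma}

\begin{proof}
Since $\delta^-$ is Hermitian and $\delta^-(0)=0$, \eqref{eq:sharp} shows that $\Im\Lambda=\Re\Phi_{\delta^-}\ll1$ on all Ford circles. Also $F_{\delta^+}\ll1$ there. By \eqref{eq:phi},
$$|H|\ll e^{|\Lambda|}|\phi(\Lambda)|\le e^{2\lambda(\Im\Lambda)^2}e^{|\Lambda|}\phi(|\Lambda|).$$
For $x\ge0$, we have $\phi(x)\le\min(1,2^ne^{-\lambda x^2/2})$. If $x\ge4n^{1/3}$, then $\lambda x^2/2\ge4n+x$. Hence $e^x\phi(x)\le\exp(4n^{1/3})$ for all $x\ge0$, which proves the first claim.

If $k|w|\le Y$, then $\Lambda\ll Y$ by \eqref{eq:crude}. For small $c$, this gives $|\lambda\Lambda^2|\le e^{-10}n$. The integral in \eqref{eq:phi} then yields
\[
|\phi(\Lambda)-1|\le\frac{(e^{-10}n)^{n+1}}{(n+1)!}\,e^n\le e^{-8n}.\qedhere
\]
\end{proof}

On the part of the line in \eqref{eq:Tstar-int} where $k|w|\ge Y$, we have
$$|e^{X/w}|\le e^{2\pi n/Y^2}=e^{O(n^{1/3})}.$$
On the other part, $|e^{X/w}|\le e^{2\pi n}$ and $|F_\delta|\le e^{O(Y)}$. By Lemma \ref{le:cut}, it follows that $|T^*_{h,k}(n)|\le e^{O(n^{1/3})}$ for $k\ge Y$. For $k<Y$, substituting $z=1/w$, we get
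\begin{equation}\label{eq:trunc}
T^*_{h,k}(n)=\frac1{ik^2}\int_{\overline{z_1}}^{z_1}F_\delta[1/z]\,e^{Xz}\,dz+O\big(e^{O(n^{1/3})}\big).
\end{equation}
Here $z_1$ is the point of the upper half-plane with $|z_1|=k/Y$ and $\Re z_1=x_1:=k^2/Y^2$. The path may be chosen freely in the disc $\Re(1/z)\ge1$. Note that $Xx_1\ll n^{1/3}$.

For $0<\rho\le k/Y$, let $\mathcal L_\rho$ be the vertical segment from $\overline{z_1}$ to $z_1$, with its part in $|z|<\rho$, if any, replaced by the arc $|z|=\rho$, $\Re z\ge x_1$. On this path,
$$\Re(1/z)\ge1,\qquad |z|\ge\rho,\qquad \Re z\le x_1+\rho .$$
Taking $\rho=k/\sqrt n$ and using \eqref{eq:crude}, we conclude that, for all $h/k$,
\begin{equation}\label{eq:Tstar-bd}
|T^*_{h,k}(n)|\le\exp\Big(O\Big(\frac{\sqrt n}k+n^{1/3}\Big)\Big).
\end{equation}

Now apply \eqref{eq:rem} with $N=\max(K,n)$. By \eqref{eq:RN} and Lemma \ref{le:cut}, $|R_N(H)|\le e^{O(n^{1/3})}$. There are at most $n^2$ terms with $K<k\le N$, and each satisfies \eqref{eq:Tstar-bd}. This proves \eqref{eq:tail}.

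\subsection{Asymptotics of a single term}

Fix $h/k$ with $A:=A_{h,k}\notin(-\infty,0]$. Write $\sqrt{AX}=Ze^{i\alpha}$, where $Z\asymp\sqrt n$ and $|\alpha|<\pi/2$. For large $n$, the number $\rho:=\sqrt{|A|/X}$ lies between $x_1$ and $k/Y$, and we integrate along $\mathcal L_\rho$ in \eqref{eq:trunc}. By \eqref{eq:trans}, the integrand is
$$z^{\kappa_k}\exp\Big(\sigma_{h,k}+\frac Az+Xz+\Theta_{h,k}(1/z)\Big),$$
and $\Theta_{h,k}(1/z)$ is bounded on the path.

On the vertical parts,
$$\Re\Big(\frac Az+Xz\Big)\le\frac{|A|x_1}{\rho^2}+\frac{|\Im A|}\rho+Xx_1=2Z\cos\alpha\,|\sin\alpha|+O(n^{1/3}).$$
On the arc $z=\rho e^{i\vartheta}$, whose endpoints approach $\vartheta=\pm\pi/2$,
$$\frac Az+Xz=2Ze^{i\alpha}\cos(\vartheta-\alpha).$$
The real part has the nondegenerate maximum $2Z\cos\alpha$ at $\vartheta=\alpha$. Near this point, $\Theta_{h,k}(1/z)\ll n^{-1/2}$. So the vertical parts and the error in \eqref{eq:trunc} are negligible, and Laplace's method gives
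$$T^*_{h,k}(n)\sim\frac{2\pi e^{\sigma_{h,k}}}{k^2}\Big(\frac AX\Big)^{\frac{\kappa_k+1}2}\frac{e^{2\sqrt{AX}}}{(4\pi\sqrt{AX})^{1/2}}.$$
This is \eqref{eq:asym}, because $I_s(x)\sim e^x/\sqrt{2\pi x}$ on every ray in $\Re x>0$. Theorem \ref{th:main} is proved.

\section{Hardy--Ramanujan expansions}\label{sec:conv}

It remains to prove Theorem \ref{th:conv}.

\subsection{Existence in the Hermitian case}

Let $\delta$ be Hermitian, with no condition on the sign of $\delta(0)$. Choose an integer $j_0\ge\max(0,-\delta(0)/2)$, and put $\exp_{j_0}(z):=\sum_{j\ge j_0}z^j/j!$. Then $|\exp_{j_0}(z)|\le|z|^{j_0}\max(1,e^{\Re z})$. Define
$$P_{h,k}(x):=\frac1{ik^2}\int_{(1)}F_\delta[w]\exp_{j_0}\Big(\frac{2\pi x}{k^2w}\Big)\frac{dw}{w^2}.$$
By \eqref{eq:sharp}, $|F_\delta[w]|\le e^{O(\Re w)}(k|w|)^{j_0}$ for $\Re w\ge1$. Hence $P_{h,k}$ is entire, and moving the line to $\Re w=1+\sqrt{|x|}/k$ gives
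\begin{equation}\label{eq:Pbd}
P_{h,k}(x)\ll|x|^{j_0}e^{O(\sqrt{|x|}/k)}.
\end{equation}

Apply Cauchy's formula to $F_\delta$ on Rademacher's path of order $N=n$. On this path $k|w|\le\sqrt2\,n$, so replacing $e^{X/w}$ by $\exp_{j_0}(X/w)$ causes an error of polynomial size in $n$. On the rest of each Ford circle, $\Re(X/w)\le4\pi$ by \eqref{eq:path}, so completing the circles also causes an error of polynomial size. Thus
$$a_\delta(n)=\sum_{k\le n}\sum_h\ee\Big({-\frac{nh}k}\Big)P_{h,k}(n)+O\big(n^{O(1)}\big).$$
Together with \eqref{eq:Pbd}, this gives \eqref{eq:HR}.

\subsection{Generating series of admissible functions}

The following lemma uses a classical method of Lindel\"of \cite{Lin}.

\begin{lemma}\label{le:lind}
Let $P$ be admissible, and let $x_0\in\frac12+\Z$ be sufficiently large. The series $\Pi(t):=\sum_{n>x_0}P(n)e^{-nt}$, defined for $\Re t>0$, continues holomorphically to every point $i\vartheta$ with $0<|\vartheta|<2\pi$. For some $0<\eta_0<\pi/4$, it also continues to all small $t\neq0$ with $|\arg t|\le\pi/2+\eta_0$, and there $|\Pi(t)|\le e^{O(1/|t|)}$.
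\end{lemma}

\begin{proof}
Choose $\eta_0$ so that $P$ is holomorphic and satisfies its bound on $|\arg(x-x_0)|\le2\eta_0$. For $t>0$, the residue theorem gives
$$\Pi(t)=\int_{x_0}^\infty P(x)e^{-xt}dx+\sum_\pm\int_{x_0}^{x_0+\infty e^{\pm2i\eta_0}}\frac{P(x)e^{-xt}}{\ee(\mp x)-1}\,dx .$$
The last two integrals are holomorphic in the half-planes $\Re((t\mp2\pi i)e^{\pm2i\eta_0})>0$. Both half-planes contain the positive axis and all points $i\vartheta$ with $|\vartheta|<2\pi$, including $0$.

Rotating the ray in the first integral through the angles $\pm2\eta_0$ continues it to $|\arg t|<\pi/2+2\eta_0$. For small $t$ with $|\arg t|\le\pi/2+\eta_0$, it is then
$$\ll\int_0^\infty e^{C\sqrt r-c|t|r}dr\le e^{O(1/|t|)},$$
with positive constants $C$ and $c$.
\end{proof}

\subsection{Nonexistence in the other cases}

Suppose that $\delta$ is not Hermitian and that $a_\delta(n)$ satisfies \eqref{eq:HR}. We shall continue $F_\delta$ across an arc of the unit circle and derive a contradiction.

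By Lemma \ref{le:nonreal}, there is a fraction $0\le h_0/k_0<1$ with $\Im A_{h_0,k_0}\ne0$. The sequence $a_{\bar\delta}(n)=\overline{a_\delta(n)}$ also has a Hardy--Ramanujan expansion, and $A_{-h,k}(\bar\delta)=\overline{A_{h,k}(\delta)}$ by \eqref{eq:A}. So we may assume that
$$b:=-\Im A_{h_0,k_0}>0.$$
We work in the coordinate $w$ of $h_0/k_0$, and write $F(w):=F_\delta[w]$ and $J:=J_{h_0,k_0}$. Thus $q=\ee(h_0/k_0)e^{-t}$ with $t=2\pi/(k_0^2w)$.

\smallskip
\emph{Step 1: an approximation to $F$.} Let $\Pi_{h,k}$ be the series of Lemma \ref{le:lind} for $P_{h,k}$, and put $E(w):=\Pi_{h_0,k_0}(t)$. For large $w$ with $|\arg w|\le\pi/2+\eta_0$, the function $E$ is holomorphic and $|E(w)|\le e^{O(|w|)}$.

Take $K\ge k_0$ in \eqref{eq:HR}, multiply by $q^n$, and sum over all large $n$. A fraction $h/k\ne h_0/k_0$ contributes $\Pi_{h,k}(t+2\pi i(h/k-h_0/k_0))$, which is bounded near $t=0$. The error terms contribute
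$$\ll\sum_{n\ge1}e^{\varepsilon\sqrt n-n\Re t}\ll\frac1{\Re t}\exp\Big(\frac{\varepsilon^2}{2\Re t}\Big).$$
Since $\varepsilon$ is arbitrary, we obtain
\begin{equation}\label{eq:EF}
|F(w)-E(w)|\le e^{o(|w|)}
\end{equation}
as $w\to\infty$ in any closed subsector of $|\arg w|<\pi/2$.

\smallskip
\emph{Step 2: $E$ nearly satisfies the difference equation.} Put
$$D(w):=E(w+iM)-J(w)E(w).$$
By Lemma \ref{le:shift}, $D$ is holomorphic and $|D(w)|\le e^{C_1|w|}$ for large $w$ with $0\le\arg w\le\pi/2+\eta_0$, where $C_1>0$ is a constant. As $F(w+iM)=J(w)F(w)$, \eqref{eq:EF} shows that $|D(w)|\le e^{o(|w|)}$ on the ray $\arg w=\pi/2-\eta$, for every $0<\eta<\eta_0$. The Phragm\'en--Lindel\"of principle \cite[\S5.1]{Bo} then gives
$$\log|D(w)|\le\frac{C_1\sin(\arg w-\frac\pi2+\eta)}{\sin(\eta_0+\eta)}\,|w|+o(|w|)$$
uniformly for $\pi/2-\eta\le\arg w\le\pi/2+\eta_0$. We may therefore choose $\eta$ so small, and then $R$ so large, that on
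$$\Omega:=\{w:\ |w|>R,\ |\arg w-\tfrac\pi2|<\eta\}$$
we have
\begin{equation}\label{eq:DJ}
|D(w)|\le e^{b|w|/4}\qquad\text{and}\qquad|J(w)|\ge e^{bM/2}.
\end{equation}
For the second inequality, we used that $|J(w)|\to e^{bM}$ as $w\to\infty$.

\smallskip
\emph{Step 3: an exact solution.} The region $\Omega$ is stable under $w\mapsto w+iM$. By \eqref{eq:DJ}, the series
$$E^*(w):=E(w)+\sum_{r\ge0}\frac{D(w+iMr)}{J(w)J(w+iM)\cdots J(w+iMr)}$$
converges to a holomorphic function on $\Omega$, and
\begin{equation}\label{eq:EE}
E^*(w)-E(w)\ll e^{b|w|/4}.
\end{equation}
The series telescopes, so that
$$E^*(w)=\lim_{r\to\infty}\frac{E(w+iMr)}{\prod_{0\le j<r}J(w+iMj)}.$$
Hence $E^*(w+iM)=J(w)E^*(w)$.

\smallskip
\emph{Step 4: $E^*$ equals $F$.} The function $F$ has no zeros, so $Q:=E^*/F-1$ is holomorphic on $\Omega\cap\{\Re w>0\}$ and has period $iM$. Every vertical line contains a half-line lying in $\Omega$. Thus $Q$ extends by periodicity to the right half-plane, where it has an expansion
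$$Q(w)=\sum_{m\in\Z}c_me^{2\pi mw/M}.$$

Fix a large number $L$, and let $w=u+iv$ with $Lu\le v\le Lu+M$ and $u\to\infty$. These points lie in $\Omega$ and in a closed subsector of the right half-plane. By \eqref{eq:EF} and \eqref{eq:EE}, we have $E^*(w)-F(w)\ll_Le^{bv/2}$. On the other hand, \eqref{eq:trans} gives
$$\log|F(w)|=bv+O(u+\log v)\ge\tfrac34bv.$$
Therefore $Q(w)\ll_Le^{-bLu/4}$ along a full period, and
$$c_m\ll_L\exp\Big(\frac{2\pi|m|u}M-\frac{bLu}4\Big).$$
Choosing $L$ large in terms of $m$ and letting $u\to\infty$, we get $c_m=0$ for every $m$. So $F=E^*$ on $\Omega\cap\{\Re w>0\}$.

\smallskip
\emph{Step 5: the contradiction.} The region $\Omega$ contains the half-line $w=iv$, $v>R$. Hence $F_\delta(\ee(\tau))$ continues holomorphically across the real interval
$$\frac{h_0}{k_0}<\tau<\frac{h_0}{k_0}+\frac1{k_0^2R}.$$
By Lemma \ref{le:approx}, this interval contains a fraction $h/k$ equivalent to $h_0/k_0$, and then $\Im A_{h,k}=-b$. In the coordinate of $h/k$, formula \eqref{eq:trans} gives
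$$\log|F_\delta[1+iv]|=bv+O(\log v)\qquad(v\to\infty).$$
So $F_\delta(\ee(\tau))$ is unbounded near $h/k$, a point at which it should be holomorphic. This contradiction completes the proof of Theorem \ref{th:conv}.

\begin{thebibliography}{99}

\bibitem{AM} M. Aljanabi and K. Mondal, \emph{Quantum modularity and resurgence of the $q$-Pochhammer symbol}, arXiv:2611.36965.

\bibitem{Ap} T. M. Apostol, \emph{Modular functions and Dirichlet series in number theory}, 2nd ed., Springer, New York, 1990.

\bibitem{Bo} R. P. Boas, \emph{Entire functions}, Academic Press, New York, 1954.

\bibitem{BCN} K. Bringmann, W. Craig and C. Nazaroglu, \emph{Precision asymptotics for partitions featuring false-indefinite theta functions}, arXiv:2409.17818.

\bibitem{BN} K. Bringmann and C. Nazaroglu, \emph{A framework for modular properties of false theta functions}, arXiv:1904.05377.

\bibitem{BNI} K. Bringmann, C. Nazaroglu and J.-W. M. van Ittersum, \emph{Asymptotics of partition parts in arithmetic progressions}, arXiv:2509.21202.

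\bibitem{Ca} J. W. S. Cassels, \emph{Some metrical theorems in Diophantine approximation. I}, Proc. Cambridge Philos. Soc. \textbf{46} (1950), 209--218.

\bibitem{Ch} S. Chern, \emph{Nonmodular infinite products and a conjecture of Seo and Yee}, Adv. Math. \textbf{417} (2023), 108932.

\bibitem{Cr} W. Craig, \emph{Seaweed algebras and the index statistic for partitions}, arXiv:2112.09269.

\bibitem{Gr} E. Grosswald, \emph{Some theorems concerning partitions}, Trans. Amer. Math. Soc. \textbf{89} (1958), 113--128.

\bibitem{Ha} P. Hagis, Jr., \emph{A problem on partitions with a prime modulus $p\ge3$}, Trans. Amer. Math. Soc. \textbf{102} (1962), 30--62.

\bibitem{HR} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

\bibitem{Ko} G. S. Kopp, \emph{The Shintani--Faddeev modular cocycle: Stark units from $q$-Pochhammer ratios}, arXiv:2411.06763.

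\bibitem{Le} J. Lehner, \emph{A partition function connected with the modulus five}, Duke Math. J. \textbf{8} (1941), 631--655.

\bibitem{Lin} E. Lindel\"of, \emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions}, Gauthier-Villars, Paris, 1905.

\bibitem{Liv} J. Livingood, \emph{A partition function with the prime modulus $P>3$}, Amer. J. Math. \textbf{67} (1945), 194--208.

\bibitem{R1} H. Rademacher, \emph{On the partition function $p(n)$}, Proc. London Math. Soc. (2) \textbf{43} (1937), 241--254.

\bibitem{R2} H. Rademacher, \emph{On the expansion of the partition function in a series}, Ann. of Math. (2) \textbf{44} (1943), 416--422.

\bibitem{RZ} H. Rademacher and H. S. Zuckerman, \emph{On the Fourier coefficients of certain modular forms of positive dimension}, Ann. of Math. (2) \textbf{39} (1938), 433--462.

\bibitem{SZ} M. J. Schlosser and N. H. Zhou, \emph{On the infinite Borwein product raised to a positive real power}, arXiv:2011.10552.

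\bibitem{SY} S. Seo and A. J. Yee, \emph{Index of seaweed algebras and integer partitions}, arXiv:1910.14369.

\bibitem{Sh} T. Shintani, \emph{On a Kronecker limit formula for real quadratic fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 167--199.

\bibitem{St} V. M. Strutinsky, \emph{``Shells'' in deformed nuclei}, Nuclear Phys. A \textbf{122} (1968), 1--33.

\bibitem{Zh} C. Zhang, \emph{A modular-type formula for $(x;q)_\infty$}, Ramanujan J. \textbf{46} (2018), 269--305.

\bibitem{Zu} H. S. Zuckerman, \emph{On the coefficients of certain modular forms belonging to subgroups of the modular group}, Trans. Amer. Math. Soc. \textbf{45} (1939), 298--321.

\end{thebibliography}

\end{document}
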